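\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sU}{\mathsf U}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\st}{\mathsf t}
\newcommand{\sr}{\mathsf r}
\newcommand{\sg}{\mathsf g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
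\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Long-time propagation through band crossings]{Wavepackets in inhomogeneous periodic media: long-time propagation through repeated band crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional Schr\"odinger equation with a periodic potential of period $\e$ and a smooth external potential. Watson and Weinstein showed that a wavepacket driven through a Bloch band crossing excites a reflected wavepacket of size $\sqrt\e$; their result holds on bounded time intervals with error $o(\sqrt\e)$. We describe the solution to all orders in $\e$, up to times $\e^{-M}$ for every $M$, through an unbounded number of crossings. The error of the transmitted plus singly reflected waves is $O(\e\langle t\rangle^2)$, and this is optimal. On open orbits the transmitted wave decays on the time-scale $1/\e$ by the product of the Landau--Zener probabilities. On closed orbits this product law is false: the wavepacket splits on the time-scale $\e^{-1/2}$, with amplitudes given by Bessel functions. Under a Diophantine condition we find the limiting position density at all polynomial times, and show that there are no revivals.
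\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior, for small $\e>0$, of solutions of
\begin{equation}\label{eq:S}
i\e\de_t\psi=H^\e\psi,\qquad H^\e=-\tfrac12\e^2\de_x^2+V(x/\e)+W(x),\qquad x\in\R .
\end{equation}
The potentials are real and smooth, $V$ is $1$-periodic, and $W$ is bounded together with all its derivatives.

A wavepacket associated with an isolated Bloch band follows the classical flow of that band \cite{CS}. Watson and Weinstein \cite{WW}, adapting the method of Hagedorn \cite{Hag}, treated a wavepacket which is driven through a crossing of two bands. It continues along the smooth continuation of its band, and it excites a reflected wavepacket of size $\sqrt\e$. Their main theorem \cite[Theorem 3.20]{WW} gives these two waves with error $o(\sqrt\e)$. Fermanian Kammerer, Lasser and Robert extended this to matrix Hamiltonians in any dimension \cite{FLR1}, and then obtained an expansion to all orders \cite[Theorem 1.21]{FLR2}. All three works use a time interval independent of $\e$, on which the reflected waves remain small.

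\begin{problem}
Suppose that the classical trajectory meets band crossings again and again. For how long is the solution a transmitted wavepacket with small reflections, and what is it afterwards?
\end{problem}

In rough terms our answers are as follows. Precise statements are in Section \ref{sec:results}.
\begin{enumerate}
\item {\bf Expansion to all orders for polynomial times; Theorem \ref{th:main}:} For every $M$ and $0\le t\le\e^{-M}$, the solution is a sum over broken classical trajectories, with error $O(\e^M)$. Keeping only trajectories with fewer than $m$ reflections gives the error $O((\sqrt\e\langle t\rangle)^m)$ for $t\le\e^{-1/2}$. The case $m=2$ is the approximation of \cite{WW}.
\item {\bf Exponential law on open orbits; Theorem \ref{th:open}:} Let $\e\gamma_j$ be the reflection probability at the $j$th crossing. For $t=O(1/\e)$ the transmitted wave carries the mass $\exp(-\e\sum\gamma_j)$, where the sum is over the crossings already passed.
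\item {\bf Bessel law on closed orbits; Theorem \ref{th:closed}:} On an orbit of period $T$ the reflections add coherently. The solution is a superposition of time-shifted copies of the single-band wave, with amplitudes $\prod_jJ_{m_j}(2\sqrt{\e\gamma_j}\,t/T)$. The error bound in (1) is optimal for every $m$.
\item {\bf Absence of revivals; Theorem \ref{th:density}:} On a closed orbit satisfying a Diophantine condition, one formula gives the limiting position density for all $t\le\e^{-M}$. The density is equidistributed along the orbit at \emph{every} time with $\e^{-1/2}\ll t\le\e^{-M}$.
\end{enumerate}

We work at fixed energy and encode the crossings in a unitary matrix. Powers of this matrix can be estimated at complex energies uniformly in the exponent, so errors do not grow exponentially with the number of crossings. The method is one-dimensional. As in \cite{WW}, we assume that the force does not vanish at the crossings. We do not treat separatrices or times beyond all powers of $1/\e$; see Remark \ref{rem:limits}.

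Several ingredients come from earlier work. WKB solutions for slowly perturbed periodic equations go back to Buslaev \cite{Bus}; see also \cite{FK}. Stationary connection formulas at crossings, and the resulting quantization rules, appear for other systems in \cite{CLP,CdV}. Assal and Fujii\'e \cite{AF} found eigenvalue splittings of the order $\e^{3/2}$ which we meet below. The unitary matrix is the bond scattering matrix of quantum graph theory \cite{KS}, and almost analytic extension is a standard tool \cite{DS}. Theorem \ref{th:open} is a counterpart of the transmission loss of O'Doherty and Anstey in layered media \cite{OA}. Interference between repeated Landau--Zener transitions is well known in physics \cite{SAN,BWK}, as are revivals in wells without crossings \cite{Rob,CR}. We know of no earlier rigorous description of wavepackets for \eqref{eq:S} through a number of crossings which grows as $\e\downarrow0$.

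\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm or an operator norm, $\ip{\cdot}{\cdot}$ is antilinear in its first argument, and $\langle t\rangle=(1+t^2)^{1/2}$.
\item A quantity is \emph{negligible} if it is $O(\e^M)$ for every $M$.
\item A \emph{symbol} is an $\e$-dependent smooth function which is bounded with all its derivatives, uniformly in $\e$. If it depends on the fast variable $z$, it is $1$-periodic in $z$. Error terms in symbols, and negligible functions of $(x,E)$, are estimated with all their derivatives.
\item For a function $u(x)$ we write $\bu=(u,\e\de_xu)$. For two vectors, $[\mathbf f,\mathbf h]=f_1h_2-f_2h_1$.
\end{itemize}

\section{Review of Floquet--Bloch theory and of a single crossing}

\subsection{Floquet--Bloch theory}
We use the following facts about Hill's equation; see \cite{Eas} and \cite[Theorem 3.2]{WW}. Let $\Lambda$ be a connected component of the interior of the spectrum of $-\frac12\de_z^2+V$. It is made of consecutive bands which touch at \emph{crossing energies}. The branches of positive slope join into one smooth band function of the extended quasi-momentum $p$, with smooth normalized periodic eigenfunctions $\chi(z;p)$. Let $k:\Lambda\to\R$ be the inverse of this band function. Then $k'>0$ is the reciprocal of the group velocity, and $k(\lambda)\in\pi\Z$ exactly at the crossing energies.

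At a finite endpoint of $\Lambda$, $k$ tends to a multiple of $\pi$. There the monodromy matrix is a nontrivial Jordan block, and its trace has nonzero derivative in $\lambda$.

Put
\[
w(z,\lambda)=\sqrt{k'(\lambda)}\,\chi(z;k(\lambda)),\qquad \bw=(w,\de_zw+ikw).
\]
Then $e^{ikz}w$ is the Bloch wave of energy $\lambda$ and unit flux: $[\bar\bw,\bw]=2i$ and $\int_0^1|w|^2dz=k'$. At a crossing with $p=\pi\nu$ the two eigenfunctions are $\chi_+=\chi$ and $\chi_-=e^{-2\pi i\nu z}\bar\chi$. The \emph{coupling coefficient} is
\begin{equation}\label{eq:coupling}
\mathsf c=\ip{\chi_-}{\de_p\chi_+}=\int_0^1e^{2\pi i\nu z}\chi\,\de_p\chi\,dz .
\end{equation}

\subsection{A single crossing}
The initial data in \cite{WW} are, up to a constant phase,
\begin{equation}\label{eq:WP}
\e^{-1/4}e^{ip_0(x-q_0)/\e}\Big\{\big(a^0(y)+\sqrt\e\,a^1(y)\big)\chi(z;p_0)-i\sqrt\e\,\de_ya^0(y)\,\de_p\chi(z;p_0)\Big\},
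\end{equation}
where $y=(x-q_0)/\sqrt\e$, $z=x/\e$, and $a^0,a^1$ are Schwartz functions. Suppose that the trajectory meets a crossing at a point $x$ with $W'(x)\neq0$. By \cite[Theorem 3.20 and Appendix A]{WW}, the reflected wavepacket has mass $\e\gamma\|a^0\|^2+o(\e)$, where
\begin{equation}\label{eq:gamma}
\gamma=|\mu|^2,\qquad \mu=-\sgn(W')\,e^{-\frac{i\pi}4\sgn W'}\sqrt{\pi k'|W'|}\;\mathsf c .
\end{equation}
Here $W'$ is evaluated at $x$ and $k'$ at the crossing energy. The phase of $\mu$ is chosen for later use.

\section{Statement of results on long-time dynamics}\label{sec:results}

\subsection{Regular orbits}
Fix a position $q_0$ and an energy $\cE$ such that $\cE-W(q_0)$ lies in $\Lambda$ and is not a crossing energy. Put $p_0=k(\cE-W(q_0))$, so that the wavepacket starts to the right. Let $I=(a,b)$ be the component of $\{x:\cE-W(x)\in\Lambda\}$ containing $q_0$. Its finite endpoints are the \emph{turning points}. The points of $I$ with $k(\cE-W(x))\in\pi\Z$ are the \emph{crossing points}. The following property is assumed throughout.

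\begin{property}[Regular orbit]\label{prop:regular}
\leavevmode
\begin{enumerate}[label=\emph{(R\arabic*)}]
\item $W'\ne0$ at the turning points. After removal of any neighborhood of them, $I$ is mapped by $\cE-W$ into a compact subset of $\Lambda$.
\item $\operatorname{dist}\big(k(\cE-W(x)),\pi\Z\big)+|W'(x)|\ge c>0$ on $I$.
\end{enumerate}
\end{property}

By Sard's theorem, for almost every $\cE$ this holds for all bounded $I$. If $W$ is periodic or has limits at $\pm\infty$, the same is true of unbounded $I$. The classical position $q(t)$ starts at $q_0$, moves with speed $1/k'(\cE-W(q))$, and reverses at turning points.

\subsection{Local solutions and broken trajectories}
Choose increasing \emph{vertices} $x_j$, with $x_0=q_0$ and spacing between a positive constant and $1$. They consist of the turning points, the crossing points, and \emph{auxiliary} points (including $q_0$), and the \emph{edges} $[x_j,x_{j+1}]$ cover $I$. For $E$ near $\cE$, let $x_j(E)$ be the corresponding turning or crossing point at energy $E$; auxiliary vertices do not move. At a crossing point, $\mu_j(E)$ and $\gamma_j(E)$ are given by \eqref{eq:gamma} at $x_j(E)$. We omit the argument when $E=\cE$.

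Let $\cM_j$ be the middle third of $[x_j,x_{j+1}]$. Let $\zeta_j$ be a smooth partition of unity on $\R$, with uniform bounds, such that $\zeta_j=1$ near $x_j$ and $\supp\zeta_j'\subset\cM_{j-1}\cup\cM_j$.

An \emph{arrow} $d=(j,\pm)$ is an edge directed into the vertex $x_j$, moving to the right ($+$) or to the left ($-$). We put $\zeta_d=\zeta_j$.

\begin{proposition}[Local solutions]\label{prop:local}
For $E$ in a small interval $\cI$ about $\cE$ the following objects exist, with bounds uniform in $j$.
\begin{enumerate}
\item \emph{WKB waves} $v_j=e^{i\varphi_j(x,E)/\e}w^\e(x/\e,x,E)$, with $\varphi_j$ real and $\varphi_0(q_0,E)=0$. The symbols $w^\e=w(z,E-W(x))+O(\e)$ and $\de_x\varphi_j=k(E-W(x))+O(\e)$ do not depend on $j$, and
\begin{equation}\label{eq:time}
\de_E\varphi_j=\int_{x_j(E)}^xk'(E-W(x'))\,dx'+O(\e),\qquad |x-x_j|\le1 .
\end{equation}
Near turning points these bounds are only locally uniform. On middle thirds, $(H^\e-E)v_j$ and $[\bar\bv_j,\bv_j]-2i$ are negligible.
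\item \emph{Scattering coefficients} $\st_j(E),\sr_j^\pm(E)$, which are symbols. At auxiliary vertices $\st_j=1$, $\sr_j^\pm=0$. At turning points $\st_j=0$, $\sr_j^\pm=1$. At crossing points $\begin{pmatrix}\st_j&\sr_j^-\\ \sr_j^+&\st_j\end{pmatrix}$ is unitary, and
\[
\st_j=1+O(\e),\qquad \sr_j^+=-\sqrt\e\,\mu_j(E)+O(\e),\qquad \sr_j^-=\sqrt\e\,\overline{\mu_j(E)}+O(\e).
\]
\item \emph{Local solutions} $u_d$, with $(H^\e-E)u_d$ negligible on $\supp\zeta_d$. Up to negligible errors,
\begin{align*}
u_{j,+}&=v_j+\sr_j^+\bar v_j\ \text{ on }\cM_{j-1},& u_{j,+}&=\st_jv_j\ \text{ on }\cM_j,\\
u_{j,-}&=\bar v_j+\sr_j^-v_j\ \text{ on }\cM_j,& u_{j,-}&=\st_j\bar v_j\ \text{ on }\cM_{j-1}.
\end{align*}
For every $l\geq 0$, $(\e\de_E)^l\bu_d$ is bounded in $L^2(\supp\zeta_d)$. If $x_j$ is not a turning point, then $u_{j,+}-v_j$ and $u_{j,-}-\bar v_j$ are $O(\sqrt\e)$ pointwise on $\supp\zeta_j$. If it is, then $u_d$ vanishes outside a fixed neighborhood of $I$, $|u_d|\le C|x-x_j(E)|^{-1/4}$, and $u_d-v_j-\bar v_j$ is negligible locally uniformly in the allowed part of $\supp\zeta_j$.
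\end{enumerate}
\end{proposition}

The difference $\ell_j(E)=\varphi_j-\varphi_{j+1}$ does not depend on $x$. By \eqref{eq:time}, $\ell_j'$ is the travel time along the edge, up to $O(\e)$. Let $\ell_d$ be the value of $\ell_j$ for the edge carrying $d$. On the $\ell^2$ space with basis $(e_d)$ define the unitary operators
\begin{equation}\label{eq:U}
\sS e_{j,\pm}=\st_je_{j\pm1,\pm}+\sr_j^\pm e_{j\mp1,\mp},\qquad \sP e_d=e^{i\ell_d/\e}e_d,\qquad \sU(E)=\sP\sS .
\end{equation}
To amplitudes $h=(h_d(E))$ supported in $\cI$ we associate the wave
\[
(\cW_th)(x)=(2\pi\e)^{-1/2}\sum_d\zeta_d(x)\int h_d(E)\,u_d(x,E)\,e^{-iEt/\e}\,dE .
\]

Let $\sg^0,\sg^1$ be Schwartz functions with $\|\sg^0\|=1$, and let $\kappa\in C_c^\infty(\cI)$ equal $1$ near $\cE$. Set
\begin{equation}\label{eq:data}
\eta=\frac{E-\cE}{\sqrt\e},\qquad g(E)=\e^{-1/4}\kappa(E)(\sg^0+\sqrt\e\,\sg^1)(\eta),\qquad \bg=g\,e_{0,+}.
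\end{equation}
From now on $\psi(t)$ is the solution of \eqref{eq:S} with $\psi(0)=\cW_0\bg$. Every wavepacket \eqref{eq:WP} with $\|a^0\|=1$ has this form up to $O(\e)$ in $L^2$; see Appendix \ref{app:WW}. Hence all results below apply to the data \eqref{eq:WP}, with an additional error $O(\e)$ uniform in time.

A \emph{path} with $n$ steps is a sequence $\fp=(d_0,\dots,d_n)$ of arrows, each leaving the vertex at which the previous one arrives, with $d_0=(0,+)$. A reversal of direction at a crossing point is called a \emph{reflection}. Let $\mathsf A_\fp$ be the product of the $n$ scattering coefficients met along $\fp$, and let $L_\fp=\ell_{d_1}+\dots+\ell_{d_n}$. The wave carried by $\fp$ is
\[
\psi_\fp(t)=\cW_t\big(g\,\mathsf A_\fp\,e^{iL_\fp/\e}e_{d_n}\big).
\]
Summing over the paths with $n$ steps gives $\cW_t\sU^n\bg$.

\subsection{The main theorem}
Let $c_0>0$ be the constant in \eqref{eq:c0} below, and let $N(t)=\lceil1+t/c_0\rceil$. Let $\Psi_m(t)$ be the sum of $\psi_\fp(t)$ over the paths with at most $N(t)$ steps and exactly $m$ reflections. Thus $\Psi_0$ is the transmitted wave.

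\begin{theorem}\label{th:main}
Assume Property \ref{prop:regular}. For all sufficiently small $\e$ the following hold.
\begin{enumerate}
\item For every $M$ and all $0\le t\le\e^{-M}$,
\[
\Big\|\psi(t)-\sum_{m\ge0}\Psi_m(t)\Big\|\le C_M\,\e^M .
\]
\item For every $m\ge1$ and all $0\le t\le\e^{-1/2}$,
\begin{equation}\label{eq:trunc}
\big\|\psi(t)-\Psi_0(t)-\dots-\Psi_{m-1}(t)\big\|\le C_m\big(\sqrt\e\,\langle t\rangle\big)^m .
\end{equation}
\end{enumerate}
\end{theorem}

At a fixed time, $\Psi_0+\Psi_1$ consists of the transmitted and reflected wavepackets of \cite{WW}; see Appendix \ref{app:WW}. So the case $m=2$ replaces their error $o(\sqrt\e)$ on bounded intervals by $O(\e\langle t\rangle^2)$.

\subsection{Open orbits}

\begin{theorem}\label{th:open}
Assume Property \ref{prop:regular} with $b=+\infty$, and put
\[
P(t)=\exp\Big(-\e\sum_{q_0<x_j<q(t)}\gamma_j\Big),
\]
where the sum is over crossing points. For every $K>0$, uniformly in $0\le t\le K/\e$,
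\[
\|\Psi_0(t)\|^2=P(t)+O(\e^{1/8}),\qquad \|\psi(t)-\Psi_0(t)\|^2=1-P(t)+O(\e^{1/8}).
\]
\end{theorem}

No assumption is made on the phases of the reflected waves. In particular $W$ may be periodic.

\subsection{Closed orbits}
Let $I$ be bounded, and let $\cJ$ index the crossing points. Write $\varphi_a,\varphi_b$ for the phases attached to the turning points, and put
\[
A(E)=2(\varphi_a-\varphi_b)=\sum_d\ell_d,\qquad \vartheta_j(E)=\frac{2(\varphi_a-\varphi_j)}\e,\qquad \tau_j=2\int_a^{x_j}k'(\cE-W(x))\,dx .
\]
Let $T(E)$ be the period of the orbit of energy $E$. We write $T=T(\cE)$, $T'=T'(\cE)$ and $\omega=2\pi/T$. Then $A'(E)=T(E)+O(\e)$ and $\e\vartheta_j'(\cE)=\tau_j+O(\e)$.

Let $\sU_0$ be \eqref{eq:U} with $\st_j=1$ and $\sr_j^\pm=0$ at the crossing points. The \emph{single-band wave} with profile $h\in C_c^\infty(\cI)$ is
\[
\Phi[h](t)=\sum_{n\in\Z}\cW_t\sU_0^n(h\,e_{0,+}).
\]
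It is the usual sum over the Bohr--Sommerfeld energies of the continued band; see \eqref{eq:Phi}. Multiplying $h$ by $e^{-i\vartheta_j}$ moves its center ahead by the time $\tau_j$.

\begin{theorem}\label{th:closed}
Assume Property \ref{prop:regular} with $I$ bounded. Uniformly in $0\le t\le1/\e$,
\begin{equation}\label{eq:Bessel}
\psi(t)=\sum_{m\in\Z^\cJ}\prod_{j\in\cJ}J_{m_j}\Big(\frac{2\sqrt{\e\gamma_j}\,t}T\Big)\,\Phi\big[e^{-im\cdot(\vartheta+\arg\mu)}g\big](t)+O_{L^2}(\sqrt\e+\e t),
\end{equation}
where $J_m$ is the Bessel function. Suppose in addition that $T$ and the $\tau_j$ are linearly independent over $\mathbb Q$, and that some $\gamma_j\ne0$. Then:
\begin{enumerate}
\item For every $K$, uniformly in $0\le t\le K\e^{-1/2}$,
\[
\ip{\Phi[g](t)}{\psi(t)}=\prod_{j\in\cJ}J_0\big(2\sqrt{\e\gamma_j}\,t/T\big)+o(1).
\]
\item The bound \eqref{eq:trunc} is optimal. For each $m\geq1$ there is $c_m>0$ such that, for small $\e$, its left side is at least $c_m(\sqrt\e\,t)^m$ whenever $1/c_m\le t\le c_m\e^{-1/2}$.
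\end{enumerate}
\end{theorem}

At the first zero of the product in (1), the solution is asymptotically orthogonal to the single-band wave. The product of the Landau--Zener transmission probabilities is still $1-O(\sqrt\e)$ at that time.

For $\sigma\ge0$ define a random time shift
\[
X_\sigma=\sum_{j\in\cJ}m_j\tau_j-\frac{T'}T\,\sigma\eta .
\]
Here $\eta$ and the $m_j$ are independent, $\eta$ has density $|\sg^0|^2$, and $m_j$ takes the value $m\in\Z$ with probability $J_m(2\sqrt{\gamma_j}\,\sigma/T)^2$.

\begin{theorem}\label{th:density}
Assume Property \ref{prop:regular} with $I$ bounded and some $\gamma_j\ne0$. Suppose that, for some $c,C>0$,
\begin{equation}\label{eq:dioph}
|m_0T+m\cdot\tau|\ge c|m|^{-C}\qquad\text{for all }m_0\in\Z,\ m\in\Z^\cJ\setminus\{0\}.
\end{equation}
Then for every $M$ and every bounded continuous $f$,
\[
\lim_{\e\downarrow0}\ \sup_{0\le t\le\e^{-M}}\Big|\int f(x)|\psi(x,t)|^2dx-\mathbb E\,f\big(q(t+X_{\sqrt\e t})\big)\Big|=0 .
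\]
In particular, if $t\le\e^{-M}$ and $\sqrt\e\,t\to\infty$, then $\int f|\psi(t)|^2dx\to\frac1T\int_0^Tf(q(s))\,ds$.
\end{theorem}

Condition \eqref{eq:dioph} holds for almost every value of the vector $\tau/T$. The theorem allows $T'=0$, where the usual dispersion is absent.

\begin{example}
For the one-gap potential $V(z)=\wp(z+i\omega')$, with periods $1$ and $2i\omega'$, the upper component $\Lambda$ contains infinitely many crossing energies. In \cite{WW} the lowest coupling coefficient was found numerically to be nonzero. We prove in Appendix \ref{app:Lame} that all of them are nonzero. Take $\cE-W$ crossing one of these energies. A periodic $W$ of small amplitude then gives an open orbit with infinitely many crossing points, and a well of $W$ gives a closed orbit.
\end{example}

\begin{remark}\label{rem:limits}
Theorem \ref{th:density} cannot hold for all $t$. Suppose that $W$ is constant near $\pm\infty$, with $\cE-W(\pm\infty)$ outside the spectrum of $-\frac12\de_z^2+V$. Then $H^\e$ has discrete spectrum near $\cE$. Since $\|(H^\e-\cE)\psi(0)\|=O(\sqrt\e)$, the datum is within $O(\sqrt\e)$ of a finite sum of eigenfunctions. So $\psi(t)$ returns to within $O(\sqrt\e)$ of $\psi(0)$ at arbitrarily large times. We do not determine the first such time.
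\end{remark}

\section{Proof of Proposition \ref{prop:local} on local solutions}

With $z=x/\e$ and $\lambda=E-W(x)$, the equation $H^\e u=Eu$ reads
\begin{equation}\label{eq:system}
\e\de_x\bu=\begin{pmatrix}0&1\\2(V(z)-\lambda)&0\end{pmatrix}\bu .
\end{equation}
Fix $\delta>0$ small compared with the spacing of the vertices. Then choose $\cI$ so small that $|x_j(E)-x_j|<\delta/4$.

\subsection{Averaging in the allowed region}
Write $\de_\lambda\bw=i\mathsf a\bw+\mathsf b\bar\bw$. Since $[\bar\bw,\bw]=2i$, the function $\mathsf a$ is real and $\mathsf b=\frac i2[\bw,\de_\lambda\bw]$. The substitution $\bu=Z_1\bw+Z_2\bar\bw$ turns \eqref{eq:system} into
\begin{equation}\label{eq:Z}
\e\de_xZ=\left\{B_0+\e W'\begin{pmatrix}i\mathsf a&\bar{\mathsf b}\\ \mathsf b&-i\mathsf a\end{pmatrix}\right\}Z,\qquad B_0=\begin{pmatrix}ik&0\\0&-ik\end{pmatrix}.
\end{equation}
Differentiating the Bloch equation in $\lambda$ gives $\de_z(e^{2ikz}\mathsf b)=-ie^{2ikz}w^2$. So the Fourier coefficients $\mathsf b_\nu=\int_0^1e^{2\pi i\nu z}\mathsf b\,dz$ satisfy
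\[
2(k-\pi\nu)\mathsf b_\nu=-k'\int_0^1e^{2\pi i\nu z}\chi^2dz .
\]
Letting $k\to\pi\nu$ and using \eqref{eq:coupling}, we obtain
\begin{equation}\label{eq:b}
\mathsf b_\nu=-k'\mathsf c\qquad\text{at a crossing energy with }k=\pi\nu .
\end{equation}

The coefficient matrix in \eqref{eq:Z} lies in $\mathfrak{su}(1,1)$. Substitute $Z=e^{\e^nG}\tilde Z$, where $G(z,x,E)\in\mathfrak{su}(1,1)$ is periodic in $z$. The terms of order less than $n$ are unchanged, and $B_0G-GB_0-\de_zG$ is added to the term of order $n$. On the diagonal this operator is $-\de_z$. On the mode $e^{-2\pi i\nu z}$ of the lower left entry it is multiplication by $-2i(k-\pi\nu)$.

We can therefore remove every term of order $n$ except two: the mean of the diagonal, and the resonant mode $\nu_j$ near each crossing point $x_j$. We keep the latter multiplied by a cutoff which is supported in $|x-x_j|<\delta$ and equals $1$ for $|x-x_j|\le\delta/2$. By Property \ref{prop:regular} all divisors are bounded below, away from the turning points.

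Do this for $n=1,2,\dots$, and apply Borel's lemma to the logarithm of the resulting formal product. We obtain a frame $\bw^\e=\bw+O(\e)$ with $[\bar\bw^\e,\bw^\e]=2i$, in which, up to a negligible error,
\begin{equation}\label{eq:normal}
\e\de_xZ=\begin{pmatrix}ik^\e&\e\bar{\mathsf m}\\ \e\mathsf m&-ik^\e\end{pmatrix}Z,\qquad \mathsf m=\sum_j\mathsf m_j(x,E)e^{-2\pi i\nu_jx/\e}.
\end{equation}
Here $k^\e(x,E)=k+O(\e)$ is real. The symbol $\mathsf m_j$ is supported in $|x-x_j|<\delta$, and $\mathsf m_j=W'\mathsf b_{\nu_j}+O(\e)$ near $x_j(E)$. All these symbols have expansions in powers of $\e$.

Let $w^\e$ be the first component of $\bw^\e$, and let $\de_x\varphi_j=k^\e$. At an auxiliary vertex put $\varphi_j(x_j,E)=0$, $u_{j,+}=v_j$ and $u_{j,-}=\bar v_j$.

\subsection{Crossing points}
Put $\varphi_j=\pi\nu_jx_j(E)+\int_{x_j(E)}^xk^\e$. This satisfies \eqref{eq:time}. By (R2) there is a smooth increasing coordinate $s=s(x,E)$ on $|x-x_j|\le\delta$ with
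\[
2\int_{x_j(E)}^x(k-\pi\nu_j)=\pm\frac{s^2}2,\qquad \pm=-\sgn W'(x_j),
\]
and $\de_xs=\sqrt{2k'|W'|}$ at $s=0$. With $Z=(\alpha e^{i\varphi_j/\e},\beta e^{-i\varphi_j/\e})$, equation \eqref{eq:normal} becomes
\[
\de_s\binom\alpha\beta=\mathsf M\binom\alpha\beta,\qquad \mathsf M=\begin{pmatrix}0&\bar\rho\,e^{\mp is^2/2\e}\\ \rho\,e^{\pm is^2/2\e}&0\end{pmatrix},
\]
where $\rho(s,E)$ is a symbol with compact support in $s$. The phase does not depend on $E$, so the estimates below hold with all $E$-derivatives at fixed $s$.

Let $\mathsf T(s)\in SU(1,1)$ be the fundamental matrix equal to the identity on the left. Let $Q_0$ be the identity and $Q_n(s)=\int_{-\infty}^s\mathsf MQ_{n-1}$. By van der Corput's lemma $Q_1=O(\sqrt\e)$, hence $Q_2=O(\sqrt\e)$. Integration by parts gives
\[
Q_3=Q_1Q_2-\int_{-\infty}^sQ_1\mathsf MQ_1=O(\e).
\]
By Gronwall's inequality, $\mathsf T=Q_0+Q_1+Q_2+O(\e)$.

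The entries of $Q_2(+\infty)$ are integrals over $s'<s$. In the variables $h=s-s'>0$ and $y=(s+s')/2$ their phase is $\pm yh/\e$, so integration by parts in $y$ bounds them by $C\int_0^\infty\langle h/\e\rangle^{-2}dh=O(\e)$. Finally, stationary phase and \eqref{eq:b} show that the lower left entry of $Q_1(+\infty)$ is $\sqrt\e\,\mu_j(E)+O(\e^{3/2})$. Thus
\begin{equation}\label{eq:transfer}
\mathsf T(+\infty)=\begin{pmatrix}\mathsf p&\bar{\mathsf q}\\ \mathsf q&\bar{\mathsf p}\end{pmatrix},\qquad \mathsf p=1+O(\e),\quad \mathsf q=\sqrt\e\,\mu_j(E)+O(\e),
\end{equation}
with $|\mathsf p|^2-|\mathsf q|^2=1$. Set $\st_j=1/\bar{\mathsf p}$, $\sr_j^+=-\mathsf q/\bar{\mathsf p}$ and $\sr_j^-=\bar{\mathsf q}/\bar{\mathsf p}$. Let $u_{j,+}$ and $u_{j,-}$ be $\alpha v_j+\beta\bar v_j$, with $(\alpha,\beta)$ equal on the left to $(1,\sr_j^+)$ and $(0,\st_j)$ respectively. Since $\mathsf T(s)=Q_0+O(\sqrt\e)$ and $(\e\de_s)^l\de_E^{l'}\mathsf T$ is bounded, all assertions follow at crossing points.

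\subsection{Turning points}
Let $\lambda_0=\cE-W(x_j)$ and $k(\lambda_0)=\pi\nu$. For $\lambda$ near $\lambda_0$ the monodromy matrix is $(-1)^\nu e^{B(\lambda)}$, with $B$ smooth, real and traceless, and $B(\lambda_0)$ nonzero and nilpotent. Moreover $\det B$ has a simple zero at $\lambda_0$, and it equals $(k-\pi\nu)^2$ in $\Lambda$. The fundamental matrix of Hill's equation is $Y(z,\lambda)e^{zB}$, with $Y(z+1,\lambda)=(-1)^\nu Y(z,\lambda)$. The substitution $\bu=YZ$ gives
\[
\e\de_xZ=(B+\e W'Y^{-1}\de_\lambda Y)Z .
\]
The eigenvalues of $B$ are small, so $G\mapsto BG-GB-\de_zG$ is invertible on periodic functions of mean zero. The averaging above, now in $\mathfrak{sl}(2,\R)$, removes all dependence on $z$. It leaves $\e\de_xZ=B^\e(x,E)Z$ with $B^\e=B+O(\e)$, up to a negligible error.

After a constant change of basis, $B^\e_{12}\ne0$. Then $y=|B_{12}^\e|^{-1/2}Z_1$ satisfies $\e^2y''+Qy=0$, with a real symbol $Q=\det B+O(\e)$. We use the classical Airy ansatz \cite{Olv}
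\[
y=\e^{-1/6}|\xi'|^{-1/2}\operatorname{Ai}(-\e^{-2/3}\xi),\qquad \xi\,\xi'^2+\tfrac12\e^2\{\xi,x\}=Q,
\]
where $\{\xi,x\}$ is the Schwarzian derivative. The equation for $\xi$ has a formal solution $\sum\e^n\xi_n$. Indeed $\xi_0\xi_0'^2=\det B$ has a smooth solution with $\xi_0'\ne0$, because $\det B$ has a simple zero in $x$. Each further equation has the form $2\xi_0\xi_0'\xi_n'+\xi_0'^2\xi_n=$ (known), and has a unique smooth solution.

Borel summation gives a real solution $\bu$ of \eqref{eq:system} near $x_j$, up to a negligible error. It is exponentially small in the forbidden region, where we cut it off. The bounds on the Airy function give $|(\e\de_E)^l\bu|\le C_l|x-x_j(E)|^{-1/4}$.

In the allowed region, Airy asymptotics give $\bu=\mathbf f+\bar{\mathbf f}$. Here $\mathbf f$ solves \eqref{eq:system} up to a negligible error, and is a nonvanishing symbol times $e^{i\varphi/\e}$, where
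\[
\varphi=\pi\nu x+\int_{x_j(E)}^x(k-\pi\nu).
\]
Choose $\varphi_j=\varphi+O(\e)$ provisionally. Then $\mathbf f=C_+\bv_j+C_-\bar\bv_j$, where the Wronskians $C_\pm$ are independent of $x$ up to negligible errors.

The Wronskian $C_-$ is $e^{2i\varphi/\e}$ times a symbol in $(x/\e,x,E)$, and $\de_x\varphi=k\notin\pi\Z$. Integrating it against a bump function in $x$ shows that it is negligible. The Wronskian $C_+$ is a symbol in $E$, bounded away from zero. Divide $\bu$ by $|C_+|$ and add $\e\arg C_+$ to $\varphi_j$. Then \eqref{eq:time} holds, and $u=v_j+\bar v_j$ up to a negligible error. Continue $u$ along the edge by this formula, using a cutoff. This proves Proposition \ref{prop:local}.\qed

\section{Proof of Theorem \ref{th:main} on the sum over broken trajectories}

\subsection{Strategy for estimating the corrector}
As in \cite[Lemma 4.1]{WW}, we use Duhamel's bound
\begin{equation}\label{eq:Duhamel}
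\|\psi(t)-\psi_{\rm app}(t)\|\le\|\psi(0)-\psi_{\rm app}(0)\|+\frac1\e\int_0^t\|(i\e\de_s-H^\e)\psi_{\rm app}\|\,ds .
\end{equation}
Let $v_{j,+}=v_j$ and $v_{j,-}=\bar v_j$, with phases $\varphi_{j,\pm}=\pm\varphi_j$. Let $\Gamma_d$ be the restriction of $(H^\e\zeta_d-\zeta_dH^\e)v_d$ to the edge carrying $d$. It is supported in the middle third, and it is $\e\,e^{i\varphi_d/\e}$ times a symbol.

By Proposition \ref{prop:local}(3), the wave leaving a vertex along an arrow $d$ is $(\sU h)_dv_d$. The two cutoffs on an edge add up to $1$. Hence, up to negligible terms,
\begin{equation}\label{eq:residual}
(H^\e-E)\sum_dh_d\zeta_du_d=\sum_d(h-\sU h)_d\,\Gamma_d .
\end{equation}

The next lemma controls the wave near a vertex by its values on the middle thirds.

\begin{lemma}\label{lem:mass}
Let $f(s)=(2\pi\e)^{-1/2}\int\sum_\pm h_{j,\pm}u_{j,\pm}e^{-iEs/\e}dE$, and let $\R_t$ be either half-line with endpoint $t$. Then for every $M$,
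\[
\|\zeta_jf(t)\|^2\le C\int_{\R_t}\int_{\supp\zeta_j'}|\mathbf f|^2\,dx\,ds+C_M\e^M\|h\|^2 .
\]
\end{lemma}

\begin{proof}
With $r=(i\e\de_s-H^\e)f$ we have
\begin{equation}\label{eq:flux}
\frac d{ds}\|\zeta_jf\|^2=\int(\zeta_j^2)'\Im(\bar f\,\e\de_xf)\,dx+\frac2\e\Im\ip{\zeta_jf}{\zeta_jr}.
\end{equation}
By Plancherel's theorem in $s$, the norms of $\zeta_jf$ and $\zeta_jr$ in $L^2(dx\,ds)$ are $O(\|h\|)$ and $O(\e^M\|h\|)$. By the Riemann--Lebesgue lemma, $\|\zeta_jf(s)\|\to0$ as $s\to\pm\infty$. Integrate over $\R_t$.
\end{proof}

\subsection{Causality}
By \eqref{eq:time} there is $c_0>0$ such that, on the middle third of the edge carrying $d$,
\begin{equation}\label{eq:c0}
-\de_E\varphi_d\ge3c_0,\qquad \ell_d'+\de_E\varphi_d\ge3c_0 .
\end{equation}

\begin{lemma}\label{lem:causal}
Suppose that $n\ge1$ and $t\le c_0n$, or that $n\le0$ and $t\ge0$. Then for every $M$, on the middle third of the edge carrying $d$,
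\begin{equation}\label{eq:signal}
\Big|\int(\sU^n\bg)_d\,\bv_d\,e^{-iEt/\e}dE\Big|\le C_M\e^M(1+|n|+|t|)^{-M}.
\end{equation}
The same holds with $\Gamma_d$ in place of $\bv_d$. If also $n\ne0$, then
\begin{equation}\label{eq:tail}
\|\cW_t\sU^n\bg\|\le C_M\e^M|n|^{-M}.
\end{equation}
For $n\ge1$ these bounds also hold for the contribution of a single path.
\end{lemma}

\begin{proof}
Extend a smooth function of $E$ to complex arguments by
\[
f(E+iy)=\sum_{l\le M}f^{(l)}(E)\frac{(iy)^l}{l!},\qquad\text{so that}\qquad \bar\de f=\frac{f^{(M+1)}(E)(iy)^M}{2\,M!}.
\]
If $G$ has compact support in $E$, Stokes' formula gives
\begin{equation}\label{eq:Stokes}
\int G(E)\,dE=\int G(E+iy_0)\,dE+2i\int_0^{y_0}\!\!\int\bar\de G\,dE\,dy .
\end{equation}
We extend $g$, $\sS$, $\ell_d$, $\varphi_d$ and the amplitude of $\bv_d$ separately, and let $G$ be the resulting extension of the integrand in \eqref{eq:signal}.

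Let $n\ge1$ and $0\le y\le y_0=\sqrt\e$. Since $\sS$ is unitary for real $E$, we have $\|\sS\|\le1+Cy$. Also $\Im\ell_d=y\ell_d'+O(y^3)$, and similarly for $\varphi_d$. Combine the last factor $\sP$ with $e^{i\varphi_d/\e}$. By \eqref{eq:c0}, each of the $n$ steps then contributes at most $e^{-2c_0y/\e}$. With $D=2c_0n-t$ we obtain
\[
|G|\le C\e^{-1}e^{-Dy/\e},\qquad |\bar\de G|\le C\e^{-2}n\,(y/\sqrt\e)^Me^{-Dy/\e}.
\]
So \eqref{eq:Stokes} is $O(\e^{M/2-1}D^{-M})$. Since $D\ge c(n+|t|)$ and $M$ is arbitrary, \eqref{eq:signal} follows. For $n\le0$ use $\sU^{-1}=\sS^{-1}\sP^{-1}$, with $\sS^{-1}$ extended directly, and $y_0=-\sqrt\e$. The first inequality in \eqref{eq:c0} gives the same bounds with $D=2c_0(|n|+1)+t$. The proof for $\Gamma_d$ is identical.

The vector $\sU^n\bg$ has $O(|n|)$ nonzero components. For $0<|n|\le1/\e$ apply Lemma \ref{lem:mass} at each vertex, using the past half-line if $n>0$ and the future half-line if $n<0$. On $\supp\zeta_j'$ the function $\mathbf f$ is a combination of the integrals \eqref{eq:signal} for $n$ and $n+1$, up to an error negligible in $L^2(dx\,ds)$. This gives \eqref{eq:tail}.

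For $|n|>1/\e$ apply \eqref{eq:Stokes} with $|y_0|=\e$, extending $u_d$ itself as an $L^2$-valued function. As $(\e\de_E)^lu_d$ is bounded, we get $O(\e^{-C}|n|^{1-M})$ with $C$ independent of $M$. This again gives \eqref{eq:tail}.

For $n\ge1$ we used only $\|\sS\|\le1$ on the real axis. So we may insert a coordinate projection after each step, which selects one path.
\end{proof}

\subsection{Proof of part (1)}
Let $N=N(t)$ and $\psi_{\rm app}(s)=\cW_s\sum_{n=0}^N\sU^n\bg$. Then $\psi_{\rm app}(t)=\sum_m\Psi_m(t)$, and $\psi_{\rm app}(0)-\psi(0)$ is negligible by \eqref{eq:tail}. The sum in \eqref{eq:residual} telescopes. Up to negligible terms, the residual is
\[
-(2\pi\e)^{-1/2}\sum_d\int\big(\bg-\sU^{N+1}\bg\big)_d\,\Gamma_d\,e^{-iEs/\e}dE .
\]
By Lemma \ref{lem:causal}, this is negligible for $0\le s\le t$. Since $\|\sU^n\bg\|=\|g\|$, the discarded terms are bounded by a negligible quantity times a fixed power of $N$. Now \eqref{eq:Duhamel} proves part (1).

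\subsection{Proof of part (2)}

\begin{lemma}\label{lem:path}
Let $h=g\,\mathsf A\,e^{iL/\e}e_d$, with $L$ real and $|(\e\de_E)^l\mathsf A|\le\langle\eta\rangle$ for $l\le2$. Suppose that $|L'|$, $|L''|$ and $|t|$ are $O(\e^{-1/2})$. Then $\|\cW_th\|\le C\langle t-L'(\cE)\rangle^{-2}$.
\end{lemma}

\begin{proof}
Put $t_0=L'(\cE)$. Then $|L'(E)-t_0|\le C|\eta|$. Hence $(\e\de_E)^l(h_d\bu_de^{-iEt_0/\e})$ is bounded in $L^2(\supp\zeta_d\times\cI)$ for $l\le2$. In the notation of Lemma \ref{lem:mass}, Plancherel's theorem gives $\iint\langle s-t_0\rangle^4|\mathbf f|^2dx\,ds\le C$. Apply that lemma on the half-line pointing away from $t_0$.
\end{proof}

Let $t\le\e^{-1/2}$, so that $N=O(\e^{-1/2})$. For a path with $l$ reflections and at most $N$ steps, the lemma gives
\[
\|\psi_\fp(t)\|\le C(C\sqrt\e)^l\langle t-L_\fp'(\cE)\rangle^{-2}.
\]
Fix the set of steps at which the reflections occur. The paths with this set and with $\mathsf A_\fp\neq0$ are initial segments of a single path, and their times $L_\fp'(\cE)$ are at least $c_0$ apart. There are at most $\binom Nl$ such sets. Therefore
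\[
\|\Psi_l(t)\|\le C\binom Nl(C\sqrt\e)^l\le C\frac{(CN\sqrt\e)^l}{l!}.
\]
Summing over $l\ge m$ and using part (1) proves \eqref{eq:trunc}.\qed

\section{Proof of Theorem \ref{th:open} on open orbits}

Fix $t\le K/\e$ and $N=N(t)$. Put
\[
L_n=\ell_0+\dots+\ell_{n-1},\qquad g_n=g\,\st_0\cdots\st_{n-1}e^{iL_n/\e},\qquad f_n=\sr_n^+g_ne^{i\ell_{n-1}/\e}.
\]
Then $|f_n|^2=|g_n|^2-|g_{n+1}|^2$. Let $\Psi(s)=\cW_s\sum_{n\le N}g_ne_{n,+}$, so that $\Psi(t)=\Psi_0(t)$. In this section we omit negligible terms. By \eqref{eq:residual} and Lemma \ref{lem:causal}, $\Psi(0)=\psi(0)$, and for $0\le s\le t$,
\[
(i\e\de_s-H^\e)\Psi=\sum_{n=1}^NR_n[f_n],\qquad R_n[f]=(2\pi\e)^{-1/2}\int f\,\Gamma_{n-1,-}\,e^{-iEs/\e}dE .
\]
Consequently
\begin{equation}\label{eq:ddt}
\frac d{ds}\ip\psi\Psi=\frac1{i\e}\sum_n\ip\psi{R_n[f_n]},\qquad \frac d{ds}\|\Psi\|^2=2\Re\frac1{i\e}\sum_n\ip\Psi{R_n[f_n]}.
\end{equation}

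\subsection{Localization in energy and time}
Take a smooth partition of unity $\kappa_\iota(E)$ on the scale $\e^{3/4}$, with centers $E_\iota$. Then $\sum_\iota\|\kappa_\iota g\|\le C\e^{-1/8}$. Let $\Delta=C_1\e^{-1/4}$ with $C_1$ large.

The phase in $R_n[\kappa_\iota f_n](s)$ has $E$-derivative $L_n'(E_\iota)-s+O(1+n\e^{3/4})$. For $s\le0$ this derivative is at least $cn+|s|$, by \eqref{eq:c0}. The higher derivatives are $O(n)$, and $n=O(1/\e)$. Integration by parts shows that $R_n[\kappa_\iota f_n](s)=O(\e^M\langle s\rangle^{-M})$ for all $M$ if $s\le0$ or $|s-L_n'(E_\iota)|\ge\Delta$.

Integrate \eqref{eq:ddt} over $[0,t]$. For each $\iota$, the indices $n$ fall into three classes.

If $L_n'(E_\iota)\ge t+\Delta$, the contribution is negligible.

There are $O(\Delta)$ indices with $|L_n'(E_\iota)-t|<\Delta$, and they contribute only for $s\ge t-2\Delta$. The $R_n$ have disjoint supports, and $\int\|R_n[\kappa_\iota f_n]\|^2ds\le C\e^3\|\kappa_\iota g\|^2$. By the Cauchy--Schwarz inequality these indices contribute at most $C\Delta\sqrt\e\,\|\kappa_\iota g\|$ times $\|\psi\|$ or $\sup_{s\le t}\|\Psi(s)\|$. The sum over $\iota$ of $\Delta\sqrt\e\,\|\kappa_\iota g\|$ is $O(\e^{1/8})$.

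The remaining indices are $1\le n\le n_\iota$, say. For these we may integrate over all $s\in\R$, which we do next.

\subsection{The complete contributions}
For $0\le s\le t$, by Section 5.3 and Lemma \ref{lem:causal}, the restrictions of $\psi$ and $\Psi$ to $\cM_{n-1}$ are $(2\pi\e)^{-1/2}\int(\cdots)e^{-iEs/\e}dE$, with integrands
\[
\alpha_nv_n+\beta_n\bar v_{n-1}\qquad\text{and}\qquad g_nv_n+\zeta_nf_n\bar v_{n-1}.
\]
Here $\alpha_n$ and $\beta_n$ are the components $(n,+)$ and $(n-1,-)$ of $\sum_{l\le N}\sU^l\bg$. We use these expressions for all $s$. Integration by parts gives
\[
\ip u{\Gamma_{n-1,-}}=-\frac\e2\int_{\cM_{n-1}}\zeta_{n-1}'\,[\bar\bu,\bar\bv_{n-1}]\,dx .
\]
Hence $(i\e)^{-1}\ip u{\Gamma_{n-1,-}}$ equals $0$ for $u=v_n$ and $-1$ for $u=\bar v_{n-1}$, and it has real part $-\frac12$ for $u=\zeta_n\bar v_{n-1}$. By Plancherel's theorem, the pair $(n,\iota)$ contributes
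\[
-\int\kappa_\iota\bar\beta_nf_n\,dE\qquad\text{and}\qquad-\int\kappa_\iota|f_n|^2dE
\]
to the two quantities in \eqref{eq:ddt}. We claim that these agree, that is,
\begin{equation}\label{eq:orth}
\int\kappa_\iota\,(\beta_n-f_n)\bar f_n\,dE\quad\text{is negligible.}
\end{equation}

A path contributing to $\beta_n$ goes from $x_0$ to $x_n$ and then takes one step to the left. Its phase is $L_n+\ell_{n-1}$ plus twice the sum of $\ell_d$ over its earlier leftward steps. The term $f_n$ comes from the one path with no earlier leftward step.

Let $\sP_1$ and $\sP_2$ be the diagonal operators equal to $1$ on rightward arrows, and to $e^{2i\ell_d/\e}$ and $0$ respectively on leftward arrows. Then $(\beta_n-f_n)e^{-i(L_n+\ell_{n-1})/\e}$ is a component of
\[
\sS\sum_{l<N}\big((\sP_1\sS)^l-(\sP_2\sS)^l\big)\bg .
\]
By telescoping, this is a sum of $O(N^2)$ products, each containing a factor $\sP_1-\sP_2$.

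Apply \eqref{eq:Stokes} with $y_0=\e^{3/4}$. All $E$-derivatives of $\sS$ are $O(\sqrt\e)$, so $\|\sS\|^N\le(1+C\sqrt\e\,y)^N\le C$. The same bound holds for the extension of $\overline{\st_0\cdots\st_{n-1}}$, taken factor by factor. Moreover $\|\sP_1\|,\|\sP_2\|\le1$ and $\|\sP_1-\sP_2\|\le e^{-cy/\e}$. The extended integrand of \eqref{eq:orth} is therefore $O(\e^{-C}e^{-cy/\e})$, and its $\bar\de$-derivative is $O(\e^{-C}(y/y_0)^Me^{-cy/\e})$, with $C$ independent of $M$. This proves \eqref{eq:orth}.

\subsection{Conclusion}
The sum of $|f_n|^2$ over $1\le n\le n_\iota$ is $|g|^2-|g_{n_\iota+1}|^2$. At crossing points $|\st_j|^2=1-\e\gamma_j(E)+O(\e^{3/2})$. The number $n_\iota$ differs from the number of vertices passed by $q(t)$ by $O(\Delta+|E_\iota-\cE|/\e)$. So on $\supp\kappa_\iota$,
\[
|g_{n_\iota+1}|^2=|g|^2\big(P(t)+O(\sqrt\e\langle\eta\rangle)\big).
\]
Both $\|g\|^2$ and $\|\psi(0)\|^2$ are $1+O(\sqrt\e)$. We conclude that
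\[
\ip{\psi(t)}{\Psi(t)}=P(t)+O(\e^{1/8}),\qquad \|\Psi(t)\|^2=P(t)+O\Big(\e^{1/8}\big(1+\sup_{s\le t}\|\Psi(s)\|\big)\Big).
\]
The second estimate holds at all earlier times as well, so the supremum is bounded. Expanding $\|\psi-\Psi\|^2$ completes the proof.\qed

\section{Proof of Theorems \ref{th:closed} and \ref{th:density} on closed orbits}

\subsection{Summation of the paths}
Let $D$ be the number of arrows. The matrix $\sU_0$ is a cyclic permutation with weights of modulus one, and $\sU_0^D=e^{iA/\e}$. Define the Bohr--Sommerfeld energies $\lambda_n$ by $A(\lambda_n)=2\pi n\e$. Let $h^{0,n}$ be the fixed vector of $\sU_0(\lambda_n)$ whose $(0,+)$ component is $1$, and let $u_n^0=\sum_dh_d^{0,n}\zeta_du_d(\cdot,\lambda_n)$. Poisson summation gives
\begin{equation}\label{eq:Phi}
\Phi[h](t)=\sqrt{2\pi\e}\sum_n\frac{h(\lambda_n)}{A'(\lambda_n)}\,e^{-i\lambda_nt/\e}u_n^0 .
\end{equation}

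Since $\sU=\sU_0+O(\sqrt\e)$, the eigenvalues $e^{i\phi(E)}$ of $\sU$ are simple, uniformly separated and smooth. If $h$ is an eigenvector, differentiating the eigenvalue equation gives
\[
\e\phi'|h|^2=\sum_d\ell_d'|h_d|^2+O(\e|h|^2)>0 .
\]
Let $E_n$ be the energies at which $\sU$ has a fixed vector $h^n$, normalized as above. Then $|h^n_d|=1+O(\sqrt\e)$. Put $u_n=\sum_dh_d^n\zeta_du_d(\cdot,E_n)$. By \eqref{eq:residual}, $(H^\e-E_n)u_n$ is negligible.

By \eqref{eq:tail}, $\psi(0)=\sum_{n\in\Z}\cW_0\sU^n\bg$ up to a negligible error. Apply Poisson summation to each eigenphase $\phi$, and then use \eqref{eq:Duhamel}. For $|t|\le\e^{-M}$ we obtain, up to a negligible error,
\begin{equation}\label{eq:eig}
\psi(t)=\sqrt{2\pi\e}\sum_n\frac{g(E_n)}{T_n}\,e^{-iE_nt/\e}u_n,\qquad T_n=\e\phi'|h^n|^2=T(E_n)+O(\sqrt\e).
\end{equation}

Next we locate the $E_n$. Write $v_a$ for the WKB wave attached to $a$, so that $v_a=e^{i\vartheta_j/2}v_j$. Up to a constant factor, a fixed vector represents on each edge a wave $\alpha v_a+\bar\alpha\bar v_a$, with $\alpha=1$ on the first edge. By \eqref{eq:transfer}, passing $x_j$ replaces $\alpha$ by $\mathsf p\alpha+\bar{\mathsf q}e^{-i\vartheta_j}\bar\alpha$. The condition at $b$ is that $\alpha e^{iA/2\e}$ be real. So the $E_n$ are the solutions of
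\[
A(E)=2\pi n\e+\e^{3/2}G(E,\vartheta(E)),\qquad G(E,\vartheta)=2\sum_{j\in\cJ}\Im\big(\mu_j(E)e^{i\vartheta_j}\big)+O(\sqrt\e),
\]
where $G$ is a real symbol on $\cI\times\mathbb T^\cJ$ and $\mathbb T=\R/2\pi\Z$. There is one solution for each $n$, since the $E$-derivative of the right side is $O(\sqrt\e)$.

Substitute $E=\lambda+\e^{3/2}F^\e$. Then $\vartheta(E)-\vartheta(\lambda)$ is $O(\sqrt\e)$, with all derivatives in $(\lambda,F^\e)$. The implicit function theorem gives a symbol $F^\e(\lambda,\vartheta)=G(\lambda,\vartheta)/A'(\lambda)+O(\sqrt\e)$ such that
\begin{equation}\label{eq:En}
E_n=\lambda_n+\e^{3/2}F^\e(\lambda_n,\vartheta(\lambda_n)).
\end{equation}
With $\eta_n=(\lambda_n-\cE)/\sqrt\e$, we have
\begin{equation}\label{eq:F}
F^\e(\lambda_n,\vartheta)=F(\vartheta)+O(\sqrt\e\langle\eta_n\rangle),\qquad F(\vartheta)=\frac2T\sum_{j\in\cJ}\sqrt{\gamma_j}\,\sin(\vartheta_j+\arg\mu_j).
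\end{equation}

\subsection{The Bessel law}

\begin{lemma}\label{lem:discrete}
We have $\|\sum c_nu_n^0\|\le C\|c\|_{\ell^2}$ and $\|\sum c_n(u_n-u_n^0)\|\le C\sqrt\e\,\|c\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Let $\tilde E_n\in\cI$ have gaps at least $c\e$. For $l=0,1$ put
\[
f_l(s)=\sum_nc_ne^{-i\tilde E_ns/\e}(\e\de_E)^lu_d(\cdot,\tilde E_n).
\]
Ingham's inequality \cite{Ing} states that $\int_0^1|\sum b_ne^{-i\xi_ns}|^2ds\le C\sum|b_n|^2$ for uniformly separated real $\xi_n$. Hence $\int_0^1\int_{\supp\zeta_d}|\mathbf f_l|^2\le C\|c\|^2$. Also $(i\e\de_s-H^\e)f_l=-l\e f_0$ up to a negligible term. By \eqref{eq:flux}, both $\|\zeta_df_l\|^2$ and its derivative have $L^1(0,1)$ norm $O(\|c\|^2)$. Thus $\|\zeta_df_l(0)\|\le C\|c\|$.

This gives the first bound. For the second, note that $\sU(E_n)-\sU_0(\lambda_n)=O(\sqrt\e)$, so $h^n-h^{0,n}=O(\sqrt\e)$. Moreover $u_d(\cdot,E_n)-u_d(\cdot,\lambda_n)$ is $(E_n-\lambda_n)/\e=O(\sqrt\e)$ times the average of $\e\de_Eu_d$ over the interval between the two energies.
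\end{proof}

Compare \eqref{eq:eig} with \eqref{eq:Phi}, using \eqref{eq:En}, \eqref{eq:F} and Lemma \ref{lem:discrete}. For $t\le1/\e$ this gives
\begin{equation}\label{eq:resum}
\psi(t)=\Phi\big[e^{-i\sqrt\e\,tF(\vartheta)}g\big](t)+O_{L^2}(\sqrt\e+\e t).
\end{equation}
The identity $e^{-ir\sin\theta}=\sum_mJ_m(r)e^{-im\theta}$ now proves \eqref{eq:Bessel}.

\subsection{Matrix elements and equidistribution}
Fix $l\in\Z$ and a bounded continuous $f$. We claim that, uniformly for bounded $\eta_n$,
\begin{equation}\label{eq:matrix}
\ip{u_n}{fu_{n+l}}\longrightarrow T\hat f_l,\qquad \hat f_l=\frac1T\int_0^Tf(q(s))e^{il\omega s}ds .
\end{equation}
Small neighborhoods of the turning points contribute little, by the bound $C|x-x_j(E)|^{-1/4}$. On compact subsets of $I$,
\[
u_n=e^{-i(\varphi_a-\varphi_0)/\e}(v_a+\bar v_a)+O(\sqrt\e).
\]
Passing from $E_n$ to $E_{n+l}$ changes $\varphi_a/\e$ by $l\omega\int_a^xk'+o(1)$. The mean of $|w|^2$ over a period is $k'$. The products of two waves moving in opposite directions tend weakly to zero, since $k\notin\pi\Z$ almost everywhere. The change of variables $x=q(s)$ on the two halves of the orbit gives \eqref{eq:matrix}.

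In particular $\|u_n\|^2\to T$. By self-adjointness, $\ip{u_n}{u_{n'}}$ is negligible for $n\ne n'$.

Put $p_n=\omega\sqrt\e\,|\sg^0(\eta_n)|^2$. If $T$ and the $\tau_j$ are independent over $\mathbb Q$, then, weakly,
\begin{equation}\label{eq:equi}
\sum_np_n\,\delta_{(\eta_n,\vartheta(\lambda_n))}\longrightarrow|\sg^0(\eta)|^2d\eta\otimes d\vartheta ,
\end{equation}
where $d\vartheta$ is normalized Haar measure on $\mathbb T^\cJ$. Indeed, the first marginals are Riemann sums. The shift $n\mapsto n+1$ shows that every limit is invariant under $\vartheta\mapsto\vartheta+\omega\tau$, and $\omega\tau$ generates a dense subgroup.

By Lemma \ref{lem:discrete} it follows that, for smooth functions $\Theta_1,\Theta_2$ on $\mathbb T^\cJ$ and uniformly in $t$,
\begin{equation}\label{eq:inner}
\ip{\Phi[\Theta_1(\vartheta)g](t)}{\Phi[\Theta_2(\vartheta)g](t)}\longrightarrow\int\bar\Theta_1\Theta_2\,d\vartheta .
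\end{equation}
Together with \eqref{eq:resum}, this proves statement (1) of Theorem \ref{th:closed}.

\subsection{Optimality of the error bound}
Fix $m\ge1$ and let $2\le t\le\e^{-1/2}$. An infinite path with exactly $m$ reflections is determined by the types $(j,\pm)$ of these reflections and the numbers $n_1,\dots,n_m\ge0$ of complete revolutions before each. Its last reflection occurs at a time $t^\flat=T(n_1+\dots+n_m)+O(1)$. Only paths with $t^\flat\le Ct$ contribute to $\Psi_m(t)$.

A reflection of type $(j,\pm)$ multiplies the coefficient of $v_a$ or $\bar v_a$ by $\sr_j^\pm e^{\pm i\vartheta_j}$. This is $\sqrt\e\,\rho_{j,\pm}$ to leading order, where
\[
\rho_{j,+}=-\mu_je^{i\vartheta_j},\qquad\rho_{j,-}=\bar\mu_je^{-i\vartheta_j},\qquad\sum_{j,\pm}\rho_{j,\pm}=-iTF(\vartheta).
\]
The factors $\st_j$ multiply to $1+O(\sqrt\e)$. So after the last reflection, the amplitudes along the path are those of consecutive terms of the series for $\e^{m/2}\Phi[g\prod\rho]$, up to errors $\e^{m/2}O(\sqrt\e\langle\eta\rangle)|g|$. The terms of that series with $|n|>C\e^{-1/2}$ are negligible, by integration by parts in $E$. Lemma \ref{lem:path} applies to the others. It shows that the path contributes to $\Psi_m(t)$ the amount
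\[
\e^{m/2}\Big(1_{t^\flat<t}\,\Phi\big[g\textstyle\prod\rho\big](t)+O_{L^2}\big(\langle t-t^\flat\rangle^{-1}\big)\Big).
\]

For given types there are $(t/T)^m/m!+O(t^{m-1})$ paths with $t^\flat<t$, and $O(t^{m-1})$ paths with $t^\flat$ in any given unit subinterval of $[0,Ct]$. Summing over the types gives
\[
\Psi_m(t)=\frac{(-i\sqrt\e\,t)^m}{m!}\,\Phi[F(\vartheta)^mg](t)+O_{L^2}\big(\e^{m/2}t^{m-1}\ln t\big).
\]
By \eqref{eq:inner}, $\|\Phi[F^mg]\|^2\to\int F^{2m}d\vartheta>0$. The difference in \eqref{eq:trunc} equals $\Psi_m(t)+O((\sqrt\e\,t)^{m+1})$. This proves statement (2), and completes the proof of Theorem \ref{th:closed}.\qed

\subsection{Proof of Theorem \ref{th:density}}
By \eqref{eq:eig}, $\psi$ is negligible outside a fixed compact set. So we may assume $f\in C_c^\infty$. By conservation of energy, $\|\e\de_x\psi\|$ is bounded. Hence $t\mapsto\int f|\psi|^2$ is Lipschitz, uniformly in $\e$. So is $t\mapsto\mathbb Ef(q(t+X_\sigma))$, uniformly in $\sigma$.

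At the cost of an arbitrarily small error, we may therefore convolve both functions in $t$ with a Schwartz function whose Fourier transform has compact support. After this convolution only finitely many differences $l=n'-n$ occur in the double sum arising from \eqref{eq:eig}. By \eqref{eq:matrix}, it suffices to prove the following for each fixed $l\ne0$, with $\sigma=\sqrt\e\,t$:
\begin{equation}\label{eq:Zl}
Z_l:=\sum_np_ne^{-i(E_{n+l}-E_n)t/\e}=e^{-il\omega t}\,\mathbb Ee^{-il\omega X_\sigma}+o(1).
\end{equation}
We may restrict the sum to bounded $\eta_n$. We may also assume, passing to a subsequence, that $\sigma$ converges in $[0,\infty]$.

By \eqref{eq:En},
\[
(E_{n+l}-E_n)/\e=\Omega(\lambda_n)+\sqrt\e\,F_l^\e(\lambda_n,\vartheta(\lambda_n)),
\]
with symbols $\Omega$ and $F_l^\e$. Here $\Omega(\lambda)=2\pi l/T(\lambda)+O(\e)$. As $\lambda\to\cE$ and $\e\to0$, $F^\e_l(\lambda,\cdot)$ converges in $C^\infty(\mathbb T^\cJ)$ to
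\[
F_l(\vartheta)=F(\vartheta+l\omega\tau)-F(\vartheta)=\sum_jB_j\cos(\vartheta_j+\theta_j),\qquad B_j=\frac{4\sqrt{\gamma_j}}T\sin\frac{l\omega\tau_j}2,
\]
for some constants $\theta_j$. Parseval's identity for $e^{-i\sigma F}$ gives
\begin{equation}\label{eq:char}
\mathbb Ee^{-il\omega\,m\cdot\tau}=\int e^{-i\sigma F_l}d\vartheta=\prod_jJ_0(\sigma B_j).
\end{equation}
By hypothesis some $B_j$, which we call $B_1$, is nonzero.

\emph{Case 1: $\sigma$ is bounded.} Then $t\Omega(\lambda_n)=l\omega(t-\sigma\eta_nT'/T)+o(1)$. So \eqref{eq:Zl} follows from \eqref{eq:equi} and \eqref{eq:char}.

\emph{Case 2: $\sigma\to\infty$.} The product \eqref{eq:char} tends to zero, so we must show that $Z_l\to0$. The phase now oscillates rapidly. We sum along arithmetic progressions on which it is a smooth function.

By \eqref{eq:dioph} and the Erd\H os--Tur\'an--Koksma inequality \cite{KN}, the first $R$ multiples of $\omega\tau$ in $\mathbb T^\cJ$ have discrepancy $O(R^{-c})$ for some $c>0$. So for every large integer $K$ there is an integer $1\le r\le K^C$ with
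\[
r\omega\tau=K^{-1}\mathbf e_1+O(K^{-2})\pmod{2\pi\Z^\cJ},
\]
where $\mathbf e_1$ is the first coordinate vector. Take $K=\lfloor\e^{-\alpha}\rfloor$, with $\alpha>0$ so small that $rK\le\e^{-1/8}$. Shifting $n$ by at most $rK$ changes $(p_n)$ by $o(1)$ in $\ell^1$. It is therefore enough to show that the average of the exponential in \eqref{eq:Zl} over $n,n+r,\dots,n+(K-1)r$ tends to zero, uniformly for bounded $\eta_n$.

Define $\lambda_\nu=A^{-1}(2\pi\nu\e)$ for real $\nu$, and put $\nu=n+rKs$ with $0\le s\le1$. The $s$-derivatives of $\e^{-1/2}\Omega(\lambda_\nu)$ are $O(\e^{3/8})$. Moreover
\[
\vartheta(\lambda_\nu)=\vartheta(\lambda_n)+rKs\,\omega\tau+O(\e^{3/8})\quad\text{in }C^\infty[0,1].
\]
At the points $s\in K^{-1}\Z$ we may replace $rKs\,\omega\tau$ by $s(\mathbf e_1+O(K^{-1}))$. So at these points the phase equals a constant plus $\sigma\phi_n(s)$, where
\[
\phi_n(s)=B_1\cos(\vartheta_1(\lambda_n)+\theta_1+s)+o(1)\quad\text{in }C^\infty[0,1].
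\]

Remove from $[0,1]$ the points within a small fixed distance of a zero of the sine or cosine of this argument. This changes the average by a small amount. On each of the remaining intervals, of which there are at most two, $|\phi_n^{(d)}|\asymp1$ for every fixed $d\ge1$.

If $\sigma\le K^{1/2}$, the Kusmin--Landau inequality bounds the sum over such an interval by $O(K/\sigma)=o(K)$.

Otherwise choose $d\ge2$ with $K^{d-3/2}<\sigma\le K^{d-1/2}$. This $d$ is bounded, since $\sigma\le\e^{-M}$. As a function of the summation index $Ks$, the phase has $d$th derivative of size $\Theta=\sigma K^{-d}\in(K^{-3/2},K^{-1/2}]$. Van der Corput's $d$th derivative test \cite[Theorem 5.13]{Tit}, with $Q=2^{d-1}$, bounds the sum by
\[
C\big(K\Theta^{1/(2Q-2)}+K^{1-2/Q}\Theta^{-1/(2Q-2)}\big).
\]
This is $o(K)$, because $\frac3{4(Q-1)}<\frac2Q$ for $Q\ge2$.

Thus $Z_l\to0$, which proves \eqref{eq:Zl}. The last assertion of the theorem follows because \eqref{eq:char} tends to zero for every $l\ne0$.\qed

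\appendix
\section{Consistency with the wavepackets of Watson and Weinstein}\label{app:WW}

Put $x=q_0+\sqrt\e\,y$ and $E=\cE+\sqrt\e\,\eta$. Evaluate $k'$, $W'$ and $\chi$ at the center of the wavepacket, and let $\Theta=k'(\eta y-W'y^2/2)$. Taylor expansion gives
\begin{align*}
\varphi_0/\e&=p_0y/\sqrt\e+\Theta+\sqrt\e\,P_1(y,\eta)+O(\e),\\
w^\e&=\sqrt{k'}\big(\chi+\sqrt\e\,\de_y\Theta\,\de_p\chi+\sqrt\e\,P_2(y,\eta)\chi\big)+O(\e),
\end{align*}
with polynomials $P_1,P_2$ and remainders of polynomial growth. The decay of $\sg^0,\sg^1$ and integration by parts in $\eta$ control these remainders in $L^2$.

Since $-i\de_ye^{i\Theta}=\de_y\Theta\,e^{i\Theta}$, the function $\cW_0\bg$ equals \eqref{eq:WP} up to $O(\e)$ in $L^2$, with
\[
a^0=\mathcal K\sg^0,\qquad (\mathcal K\sg)(y)=\Big(\frac{k'}{2\pi}\Big)^{1/2}\int e^{i\Theta(y,\eta)}\sg(\eta)\,d\eta .
\]
The envelope $a^1$ is $\mathcal K\sg^1$ plus a Schwartz function determined by $\sg^0$. The operator $\mathcal K$ is unitary and is a bijection of Schwartz space. So every pair $(a^0,a^1)$ with $\|a^0\|=1$ occurs, and $\|\psi(0)\|=1+O(\sqrt\e)$.

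Now fix a time $t$ at which no trajectory with at most one reflection is at a crossing or turning point, and take $\delta$ small. Near the position of one such trajectory, its paths add up to a single integral of $g\,\mathsf A\,e^{i(L-Et)/\e}$ against $v_j$ or $\bar v_j$, because $\sum\zeta_j=1$. For the unbroken trajectory $\mathsf A=1+O(\e)$, and for the others $\mathsf A=\sr_j^\pm+O(\e)$.

The same Taylor expansion then applies. Up to $O(\e)$, $\Psi_0+\Psi_1$ is a wavepacket of the form \eqref{eq:WP} on the unbroken trajectory, plus $\sqrt\e$ times a leading-order wavepacket on each once-broken trajectory. This is the form of the solution in \cite[Theorem 3.20]{WW}, and $|\sr_j^\pm|^2=\e\gamma_j+O(\e^{3/2})$ at $E=\cE$ is the transition probability found there.

\section{Proof that the coupling coefficients of the one-gap potential do not vanish}\label{app:Lame}

Let $V(z)=\wp(u)$ with $u=z+i\omega'$. Near a crossing energy, the Bloch wave $e^{ikz}w$ is a nonzero multiple of Hermite's solution \cite[Chapter 23]{WhW},
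\[
\phi(u,\lambda)=\frac{\sigma(u+\alpha)}{\sigma(u)\sigma(\alpha)}\,e^{-\zeta(\alpha)u},\qquad \wp(\alpha)=-2\lambda .
\]
Here $\sigma$ and $\zeta$ are the Weierstrass functions. The parameter $\alpha$ is locally analytic in $\lambda$, because the half-periods correspond to the three edges of the spectrum. The function $\phi$ is meromorphic, with simple poles at the lattice points. Translation by either period multiplies it by a nonzero constant.

Put $\Omega=\phi\,\de_u\de_\lambda\phi-\de_u\phi\,\de_\lambda\phi$. Translation by a period multiplies $\Omega$ by the square of the corresponding constant, since the $\lambda$-derivative of that constant cancels in the Wronskian. At a crossing energy the constant for the period $1$ is $\pm1$, so $\Omega$ is $1$-periodic. Since $\de_u\Omega=-2\phi^2$, the function $\Omega$ has a simple pole at $0$ with nonzero residue.

Integrate $\Omega$ around the rectangle $|\Re u|\le\frac12$, $|\Im u|\le\omega'$. The vertical sides cancel, and the integral along the bottom is a constant multiple of the integral along the top. The total is nonzero by the residue theorem. Hence $\int_0^1\Omega(z+i\omega')\,dz\ne0$. This integral is a nonzero multiple of $\mathsf b_\nu$, so $\mathsf c\ne0$ by \eqref{eq:b}.\qed

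\end{document}
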